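\documentclass{amsart}

\def\rank{\operatorname{rank}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Almost Intertwining Matrices and the Bilinear Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasman and Gekhtman showed that $\det(Xe^{g(Z)}+e^{g(Y)})$ is a
tau-function of the KP hierarchy whenever $XZ-YX$ has rank at most one.
We give a short proof which yields the full bilinear identity directly.
It consists of Cauchy's integral formula and the expansion of a
determinant along one row.
\end{abstract}

\maketitle

\section{Introduction}

The KP hierarchy (cf.\ \cite{DJKM,SW}) is the family of commuting flows
$$
\frac{\partial\mathcal L}{\partial t_i}=[(\mathcal L^i)_+,\mathcal L]
\qquad i=1,2,3,\ldots
$$
on operators $\mathcal L=\partial+u_1\partial^{-1}+\cdots$. We work with
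its bilinear form. For $t=(t_1,t_2,\ldots)$ put
$g_t(z)=\sum_{i\geq1}t_iz^i$, and let $[a]=(a,a^2/2,a^3/3,\ldots)$. A
\textit{tau-function} is a solution of the bilinear identity
\begin{equation}
\oint\tau(t-[z^{-1}])\,\tau(s+[z^{-1}])\,e^{g_t(z)-g_s(z)}\,dz=0
\qquad\text{for all }t,s,
\label{eqn:bilinear}
\end{equation}
and its \textit{Baker-Akhiezer function} is
\begin{equation}
\psi(t,z)=\frac{\tau(t-[z^{-1}])}{\tau(t)}\,e^{g_t(z)}.
\label{eqn:BA}
\end{equation}
The \textit{stationary} Baker-Akhiezer function is the restriction of
$\psi$ to $t=(x,0,0,\ldots)$. Here $t$ and $s$ have finitely many
non-zero entries and the contour is a large circle. Expanding
\eqref{eqn:bilinear} in powers of $t-s$ gives all of Hirota's bilinear
differential equations. (We do not exclude the trivial solution
$\tau\equiv0$. Formulas for $\psi$ are asserted wherever their
denominators are non-zero.)

To a triple $M=(X,Y,Z)$ of complex $n\times n$ matrices, Kasman and
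Gekhtman \cite{KG} attached the function
\begin{equation}
\tau_M(t)=\det\left(Xe^{g_t(Z)}+e^{g_t(Y)}\right).
\label{eqn:tau}
\end{equation}
Their main theorem says that it is a tau-function if
$\rank(XZ-YX)\leq1$. A single formula thus covers $n$-soliton solutions
together with rational degenerations of them. Their proof rewrites a
twice shifted copy of $\tau_M$ as a Bezoutian, deduces the three-term
Hirota-Miwa equation, and then invokes the theorem that this equation
implies the whole hierarchy.

In this note we prove \eqref{eqn:bilinear} itself. The idea is to leave
the two determinants in the integrand unevaluated and to
\textit{multiply the matrices}. Up to a constant factor, the product of
the determinants is $\det N(z)$ for a matrix $N(z)$ whose integral
against $e^{g_t(z)-g_s(z)}$ is zero. By the rank condition, only one row
of $N(z)$ depends on $z$. The determinant is linear in that row, so its
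integral is zero too.

The complete proof consists of Lemma~\ref{lem:main} and the substitution
made in Theorem~\ref{thm:main}. Other proofs, and the ideas we take from
them, are discussed in Section~\ref{sec:comments}.

\section{Almost Intertwining Matrices}

\begin{definition}[\cite{KG}]
A triple $(X,Y,Z)$ of $n\times n$ matrices is \emph{almost intertwining}
if the matrix $T=XZ-YX$ has rank at most one.
\end{definition}

From now on $\oint$ denotes $\frac1{2\pi i}$ times the integral over a
positively oriented circle, centered at $0$, which encloses the
eigenvalues of $Y$ and $Z$. We write $z-W$ for $zI-W$. If $f$ is entire
and $W$ is $Y$ or $Z$, termwise integration of
$(z-W)^{-1}=\sum_{k\geq0}W^kz^{-k-1}$ gives Cauchy's formula
\begin{equation}
\oint f(z)(z-W)^{-1}\,dz=f(W).
\label{eqn:cauchy}
\end{equation}

\begin{lemma}\label{lem:main}
Let $(X,Y,Z)$ be almost intertwining, let $g$ and $h$ be polynomials,
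and set
\begin{gather*}
A=Xe^{g(Z)}+e^{g(Y)},\qquad B=XZe^{g(Z)}+Ye^{g(Y)},\\
R(z)=X(z-Z)^{-1}e^{h(Z)}+(z-Y)^{-1}e^{h(Y)}.
\end{gather*}
Then
$$
\oint\det(zA-B)\,\det R(z)\,e^{g(z)-h(z)}\,dz=0.
$$
\end{lemma}

\begin{proof}
Conjugating $X$, $Y$ and $Z$ by the same matrix changes neither
determinant. So we may assume that the image of $T$ lies in the first
coordinate axis, that is, \textit{$T$ is zero outside its first row}.
We may also assume that $A$ is invertible. Indeed, replacing $X$ by
$\epsilon X$ preserves the hypothesis and makes both the integral and
$\det A$ polynomials in $\epsilon$, and the latter is non-zero at
$\epsilon=0$.

Put
$$
P=BA^{-1},\qquad N(z)=(z-P)R(z),
$$
so that $\det(zA-B)\det R(z)=\det A\,\det N(z)$. By \eqref{eqn:cauchy}
we have $\oint Re^{g-h}\,dz=A$ and $\oint zRe^{g-h}\,dz=B$. Hence
\begin{equation}
\oint N(z)\,e^{g(z)-h(z)}\,dz=B-PA=0.
\label{eqn:matrix}
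\end{equation}
On the other hand, $XZ=YX+T$ gives
\begin{align}
P&=Y+Te^{g(Z)}A^{-1},\label{eqn:P}\\
(z-Y)R(z)&=Xe^{h(Z)}+e^{h(Y)}+T(z-Z)^{-1}e^{h(Z)}.\label{eqn:R}
\end{align}
Outside the first row, $N(z)$ therefore agrees with $(z-Y)R(z)$ by
\eqref{eqn:P}, and so is independent of $z$ by \eqref{eqn:R}. Expansion
along the first row gives $\det N(z)=\sum_jc_jN_{1j}(z)$ with constant
cofactors $c_j$. By \eqref{eqn:matrix}, each term integrates to zero
against $e^{g-h}$.
\end{proof}

\begin{remark}
The matrix identity \eqref{eqn:matrix} holds for every triple with $A$
invertible. The rank condition serves only to carry it over from $N$ to
$\det N$. Nothing is assumed about the eigenvalues or the Jordan forms
of $Y$ and $Z$.
\end{remark}

\section{Tau-Functions}

\subsection{Main Theorem}

It remains to recognize the two determinants in the lemma as shifts of
$\tau_M$.

\begin{theorem}[Kasman and Gekhtman]\label{thm:main}
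Let $M=(X,Y,Z)$ satisfy $\rank(XZ-YX)\leq1$. Then the function $\tau_M$
of \eqref{eqn:tau} is a tau-function of the KP hierarchy. Its stationary
Baker-Akhiezer function is
$$
\psi_M(x,z)=
\frac{\det\left(X(z-Z)e^{xZ}+(z-Y)e^{xY}\right)}
{z^n\det\left(Xe^{xZ}+e^{xY}\right)}\,e^{xz}.
$$
\end{theorem}

\begin{proof}
Let $W$ be $Y$ or $Z$. For $z$ on or outside the contour we have
$\exp(-\sum_{i\geq1}W^i/(iz^i))=(z-W)/z$. Shifting $t$ by $-[z^{-1}]$
multiplies $e^{g_t(W)}$ by this matrix, and shifting by $+[z^{-1}]$
multiplies it by the inverse. In the notation of Lemma~\ref{lem:main},
with $g=g_t$ and $h=g_s$, this says that
$$
\tau_M(t-[z^{-1}])=z^{-n}\det(zA-B),\qquad
\tau_M(s+[z^{-1}])=z^{n}\det R(z).
$$
So the lemma is exactly \eqref{eqn:bilinear}. Inserting the first of
these formulas into \eqref{eqn:BA} at $t=(x,0,0,\ldots)$ gives $\psi_M$.
\end{proof}

\subsection{Two Variations}

Neither of the following is needed for Theorem~\ref{thm:main}.

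\subsubsection{The Hirota-Miwa equation}\label{sec:HM}

The criterion checked in \cite{KG} is
\begin{equation}
\sum_{\mathrm{cyc}}(b-c)\,\tau_M(t-[a^{-1}])\,
\tau_M(t-[b^{-1}]-[c^{-1}])=0,
\label{eqn:HM}
\end{equation}
where the sum is over cyclic permutations of $a,b,c$. A reader who takes
this as the definition of a tau-function can use the same idea with no
integration at all.

Make the two reductions which open the proof of Lemma~\ref{lem:main},
take $g=g_t$, and put $C=XZ^2e^{g(Z)}+Y^2e^{g(Y)}$. The product of
tau-functions displayed in \eqref{eqn:HM} is $(abc)^{-n}\det A$ times
the determinant of
$$
(a-P)\bigl(bcA-(b+c)B+C\bigr)=S+a(C-PB),
$$
where $S=abcA-(ab+bc+ca)B+(a+b+c)PB-PC$ is symmetric in $a,b,c$. By
\eqref{eqn:P} and $C=YB+TZe^{g(Z)}$, the matrix $C-PB$ is zero outside
its first row. The determinant is therefore $\alpha+\beta a$, with
$\alpha$ and $\beta$ symmetric in $a,b,c$. Now \eqref{eqn:HM} follows
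from $\sum_{\mathrm{cyc}}(b-c)=\sum_{\mathrm{cyc}}a(b-c)=0$.

\subsubsection{Rectangular matrices}

Let $U$, $W$ and $V$ have sizes $n\times m$, $m\times m$ and
$m\times n$, and suppose that $T=UW-YU$ has rank at most one for some
$n\times n$ matrix $Y$. Then $\det(Ue^{g_t(W)}V)$ is a tau-function.
This is the extension of Theorem~\ref{thm:main} found in \cite{GK1},
with the hypothesis written as in \cite{BFH}.

Our proof applies with a contour enclosing the eigenvalues of $W$ and
$$
A=Ue^{g(W)}V,\qquad B=UWe^{g(W)}V,\qquad R(z)=U(z-W)^{-1}e^{h(W)}V.
$$
If $\rank U<n$ the determinant is identically zero. Otherwise $A$ is
invertible for a dense set of $V$, and by continuity it suffices to
treat those. A change $(U,Y)\mapsto(GU,GYG^{-1})$, which multiplies the
determinant by $\det G\neq0$, confines $T$ to its first row. Equation
\eqref{eqn:matrix} is unchanged, while \eqref{eqn:P} and \eqref{eqn:R}
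become
$$
P=Y+Te^{g(W)}VA^{-1},\qquad
(z-Y)R(z)=Ue^{h(W)}V+T(z-W)^{-1}e^{h(W)}V.
$$
Again only the first row of $N(z)$ depends on $z$, and
\eqref{eqn:bilinear} follows as before.

\section{Comments and Conclusions}\label{sec:comments}

Theorem~\ref{thm:main} has been proved several times. The argument in
\cite{KG} reaches \eqref{eqn:HM} through a sequence of rewritings of the
shifted determinants, the adjugate formula for a rank one perturbation,
the resolvent identity and a Bezoutian. In \cite{GK1} the rectangular
case is reduced to the same determinant identity. In \cite{GK2} the
difference equation is obtained as a Pl\"ucker relation, by constructing
a linear map between Grassmann cones. All three then rely on the theorem
that the difference equation implies the hierarchy (cf.\ \cite{TT}).
Balogh, Fonseca and Harnad \cite{BFH} derive such determinants from
subquotients of the Segal-Wilson grassmannian and from free fermions. In
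an appendix they also verify the bilinear relations directly for a
somewhat larger class of determinants.

Closest in spirit to this note is the work of Dimakis and
M\"uller-Hoissen \cite[\S4.2]{DMH}. They solve a matrix potential KP
hierarchy by a Cole-Hopf transformation, and use the rank one condition
to pass to the scalar hierarchy by taking a trace. The result is a
system of equations for $\partial_x\log\tau$. This does not detect a
factor of $\tau$ independent of $x$, so a further step is needed to
reach \eqref{eqn:bilinear} for the determinant itself.

Several of our ingredients come from this literature. The plan of
proving a matrix identity first and making it scalar by a rank one
condition is that of \cite{DMH}, and earlier of Marchenko \cite{Mar} and
of Aden and Carl \cite{AC}. The matrix $P=(\partial_xA)A^{-1}$ is the
Cole-Hopf transform of $A$. Both $P$ and the rank one matrix $C-PB$ of
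Section~\ref{sec:HM} occur, up to normalization, in \cite{KG,GK1}, and
the reduction to invertible $A$ is made in \cite{KG}. Checking
\eqref{eqn:bilinear} by residues is a classical method for solitons
(cf.\ \cite{DJKM}).

The step which appears to be new is to combine the two factors of the
bilinear identity into the single matrix
$$
N(z)=A(t-[z^{-1}])\,A(t)^{-1}\,A(s+[z^{-1}]),\qquad
A(t)=Xe^{g_t(Z)}+e^{g_t(Y)},
$$
and to observe that only one of its rows varies with $z$. The quadratic
identity \eqref{eqn:bilinear} is then a consequence of the linear
identity $B-PA=0$. The proof needs no perturbation formula for
determinants, no Pl\"ucker relation, no grassmannian, and no theorem
relating one form of the hierarchy to another. About determinants it
uses only that they are multiplicative and linear in each row.

\begin{thebibliography}{99}

\bibitem{AC} H. Aden and B. Carl, \textit{On realizations of solutions
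of the KdV equation by determinants on operator ideals}, J. Math. Phys.
\textbf{37} (1996), 1833--1857.

\bibitem{BFH} F. Balogh, T. Fonseca and J. Harnad, \textit{Finite
dimensional KP $\tau$-functions I. Finite Grassmannians}, J. Math. Phys.
\textbf{55} (2014), 083517; arXiv:1403.5835.

\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara and T. Miwa,
\textit{Transformation groups for soliton equations}, in: Non-linear
Integrable Systems: Classical Theory and Quantum Theory (Kyoto, 1981),
World Scientific, 1983, 39--119.

\bibitem{DMH} A. Dimakis and F. M\"uller-Hoissen, \textit{Burgers and KP
hierarchies: a functional representation approach}, Theoret. and Math.
Phys. \textbf{152} (2007), 933--947; arXiv:nlin/0610045.

\bibitem{GK1} M. Gekhtman and A. Kasman, \textit{Integrable systems and
rank-one conditions for rectangular matrices}, Theoret. and Math. Phys.
\textbf{133} (2002), 1498--1503; arXiv:math-ph/0408038.

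\bibitem{GK2} M. Gekhtman and A. Kasman, \textit{On KP generators and
the geometry of the HBDE}, J. Geom. Phys. \textbf{56} (2006), 282--309;
arXiv:math-ph/0502012.

\bibitem{KG} A. Kasman and M. Gekhtman, \textit{Solitons and
almost-intertwining matrices}, J. Math. Phys. \textbf{42} (2001),
3540--3551; arXiv:math-ph/0011011.

\bibitem{Mar} V. A. Marchenko, \textit{Nonlinear Equations and Operator
Algebras}, Reidel, Dordrecht, 1988.

\bibitem{SW} G. Segal and G. Wilson, \textit{Loop groups and equations
of KdV type}, Publ. Math. IH\'ES \textbf{61} (1985), 5--65.

\bibitem{TT} K. Takasaki and T. Takebe, \textit{Integrable hierarchies
and dispersionless limit}, Rev. Math. Phys. \textbf{7} (1995), 743--808.

\end{thebibliography}

\end{document}
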